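# The structure of the string link monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the monoid of $n$-strand string links in $\Sigma\times I$, for every $n$ and every compact connected oriented surface $\Sigma\ne S^2$. It is the semidirect product of a right-angled Artin monoid, generated by prime string links, with the braid group. This gives all the relations between prime factorizations. It also shows that the monoid is cancellative, embeds in a group and retracts onto the braid group, and it determines the center.

## 1. Introduction

Let $\Sigma\neq S^2$ be a compact connected oriented surface, and fix a set $\mathbf x$ of $n\ge1$ interior points. A *string link* consists of $n$ disjoint arcs in $\Sigma\times I$ running from $\mathbf x\times0$ to $\mathbf x\times1$, up to isotopy fixing the boundary. String links form a monoid $\mathcal L$ under stacking. Its units form the braid group $B=B_n(\Sigma)$ (see [Kr, BBK, Ta]). A string link is *prime* if it is neither a braid nor a product of two non-braids.

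### Previous results

* For $\Sigma=D^2$ and $n=1$, Schubert [Sch] proved that $\mathcal L$ is free commutative on the prime knots.
* For $\Sigma=D^2$ and $n=2$, Blair, Burke and Koytcheff [BBK] proved that prime factorizations are unique up to units and reordering of central factors. For general $n$ they studied when two primes commute, and proved cancellation up to braids for products of two primes. They asked whether this cancellation holds exactly. Batelier and Ducoulombier [BD] lifted the case $n=2$ to embedding spaces, and noted that for $n>2$ the relations among primes were not understood.
* The strongest general result I know is due to Tarkaev [Ta]. For all $n$ and all $\Sigma\ne S^2$, the unordered list of prime factors is unique when each factor is taken up to multiplication by braids on both sides. This does not say which orders and which intervening braids give the same string link. Tarkaev records that the center is unknown beyond the cases above and Turaev's knotoids [Tu]. He conjectures that for $\Sigma\neq D^2$ it comes only from local knots.

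### New results

Let $F$ be $\Sigma$ with small open discs about $\mathbf x$ removed. We will assign to each prime $P$ a connected subsurface $\operatorname{supp}P\subset F$, defined up to isotopy. It is the smallest subsurface outside which the exterior of $P$ is a product.

**Theorem A.** *There is a set $\mathcal P$ of pure prime string links, closed under conjugation by $B$, with the following property. Let $M$ be the monoid*
$$M=\big\langle\,\mathcal P\ \big|\ PQ=QP\text{ whenever }\operatorname{supp}P,\ \operatorname{supp}Q\text{ can be isotoped to be disjoint}\,\big\rangle .$$
*Then the map $M\rtimes B\to\mathcal L$, $(w,\beta)\mapsto w\beta$, is an isomorphism.*

We write ${}^\beta w$ for the action of $B$ on $M$.

**Corollary B.**

1. *Any two prime factorizations of a string link are related by the following moves on adjacent factors:*
   * *slides, $(L,L')\to(L\beta,\beta^{-1}L')$ with $\beta\in B$;*
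   * *exchanges, $(P,Q\beta)\to(Q,P\beta)$ with $\beta\in B$ and $P,Q\in\mathcal P$ of disjoint supports.*
2. *$\mathcal L$ embeds in a group. In particular it is cancellative.*
3. *There is a homomorphism $\mathcal L\to B$ that is the identity on $B$.*
4. *$w\beta$ and $v\gamma$ commute if and only if $\beta\gamma=\gamma\beta$ in $B$ and $w\,{}^\beta v=v\,{}^\gamma w$ in $M$.*

Part 2 answers the question of [BBK]. Tarkaev's theorem follows from part 1 by forgetting the order and the braids. For $(\Sigma,n)=(D^2,2)$ every support is a peripheral annulus or all of $F$, and we recover the theorem of [BBK].

For $n\ge3$, distinct non-central primes can commute. For example, a knot tied in a tube around strands 1 and 2 commutes with every string link on those two strands. It does not commute with a knot tied in a tube around strands 2 and 3.

Let $C\le B$ be generated by the full rotations of $\Sigma$. Thus $C\cong\mathbb Z^d$, where $d=1$ for the annulus and for the disc with $n\ge2$, $d=2$ for the torus, and $d=0$ otherwise.

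**Theorem C.** *The center of $\mathcal L$ is generated by:*

* *the group $C$;*
* *the string links obtained from the trivial one by tying the same local knot in every strand;*
* *if $\Sigma=D^2$, those obtained by tying a knot in a tube containing all the strands.*

This proves Tarkaev's conjecture, with the necessary proviso about $C$.

**Corollary D.** *If $L,L'$ are pure string links in $D^2\times I$ and $L^m=L'^m$ for some $m\ge1$, then $L=L'$.*

### Method and credit

There are two main steps. Section 5 analyses the symmetries of a prime, in order to choose $\mathcal P$ equivariantly. Section 6 finds all the relations by cut-and-paste.

Several ideas are borrowed. The use of Stallings' theorem for string links goes back to Habegger and Lin. The "atoms" below are complements of characteristic $I$-bundles in the sense of Jaco–Shalen and Johannson, and Proposition 3.3 is a form of Johannson's finiteness theorem [J]. The double curve sum in Section 6 is familiar from the theory of Seifert surfaces [Ka]. The induction there is in the spirit of Matveev's diamond lemma, as used in [Ta]. The form of Theorem A resembles Paris's description of the singular braid monoid [P2].

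### Conventions

Manifolds are compact, oriented and smooth, possibly with corners. Diffeomorphisms preserve orientation. In $\operatorname{Mod}(F)$, neither diffeomorphisms nor isotopies are required to fix the boundary. A subsurface is *essential* if none of its boundary curves is null-homotopic, so peripheral annuli are essential. We use two standard facts about surfaces (see [FM, Chapters 1–3]).

* **(S1)** A diffeomorphism that preserves the homotopy class of every oriented simple closed curve in an essential subsurface $W$ is isotopic to one that is the identity on $W$.
* **(S2)** If a diffeomorphism is isotopic to the identity and preserves a connected essential subsurface, then its restriction to that subsurface is isotopic to the identity.

## 2. Cylinders

A *cylinder* is an irreducible 3-manifold $X$ with $\partial X=R_-\cup V\cup R_+$, where:

* $R_-$ and $R_+$ are connected surfaces with nonempty boundary;
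* $V$ is a union of annuli, each joining $\partial R_-$ to $\partial R_+$;
* $H_*(X,R_-)=H_*(X,R_+)=0$.

By Lefschetz duality, either homological condition implies the other. The surfaces $R_\pm$ are diffeomorphic, and we call either one the *base*. We sometimes let components of $V$ collapse to circles. Diffeomorphisms and isotopies of cylinders preserve $R_-$ and $R_+$.

A cylinder is a *product* if it is diffeomorphic to $R_-\times I$. By irreducibility, a cylinder over a disc is a product. The exterior of a string link is a cylinder over $F$, by excision and the irreducibility of $\Sigma\times I$.

**Lemma 2.1.** *Let $S\subset X$ be a properly embedded surface that separates $R_-$ from $R_+$, and whose boundary consists of core curves of $V$. Then some component $S_0$ separates $R_-$ from $R_+$, and $\chi(S_0)\le\chi(R_-)$. If equality holds, then $S_0$ meets each component of $V$ once and cuts $X$ into two cylinders.*

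*Proof.* Each component of $S$ separates $X$, because it misses $R_-$, which carries $H_1(X)$. So the dual graph of $S$ is a tree, and $S_0$ exists. It meets each component of $V$ an odd number of times.

Every class in $H_1(X)$ is represented on both sides of $S_0$. By Mayer–Vietoris, $H_1(S_0)\to H_1(X)$ is onto, which gives the inequality.

If equality holds, this map is an isomorphism. If $S_0$ met a component of $V$ at least three times, two of those curves would be independent in $H_1(S_0)$ but dependent in $H_1(X)$. So it meets each component once. Finally $H_*(X,S_0)=0$, and excision shows that both sides are cylinders. ∎

In the case of equality we call $S_0$ a *level*. A level is *proper* if neither side is a product. A cylinder is *prime* if it is not a product and has no proper level.

**Lemma 2.2.**

(a) *Let $S$ be $R_-$, $R_+$ or a level. Loops in $S$ that are freely homotopic in $X$ are freely homotopic in $S$. In particular $S$ is incompressible.*

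(b) *If a diffeomorphism of $X$ is isotopic to the identity on one of $R_\pm$, then it is so on the other.*

*Proof.* The inclusion $S\to X$ is a homology equivalence and $H_2(X)=0$. By Stallings' theorem [St], it induces isomorphisms on all lower central quotients of the fundamental groups. Elements of a free group that are conjugate in every nilpotent quotient are conjugate [LS, Proposition I.4.8]. This proves (a).

In (b), the diffeomorphism $f$ induces an inner automorphism of every lower central quotient of $\pi_1X$. By the same two theorems, each loop $c$ in either end is homotopic in that end to $f(c)$. Apply (S1). ∎

A *vertical annulus* is a properly embedded incompressible annulus joining $R_-$ to $R_+$. A *vertical rectangle* is a properly embedded square with bottom in $R_-$, top in $R_+$ and sides in $V$. By Mayer–Vietoris, cutting a cylinder along such surfaces gives cylinders. We use two standard results.

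* **Products** [W, §3]. In a product, levels are isotopic to horizontal surfaces, and families of disjoint vertical annuli are isotopic to unions of $I$-fibres. So cutting a product along either gives products. Conversely, gluing products along levels, vertical annuli or vertical rectangles gives a product.
* **Finiteness** [FF]. A compact 3-manifold contains only boundedly many disjoint, pairwise non-parallel, non-boundary-parallel incompressible surfaces of bounded first Betti number. So the number of factors in an expression of a given cylinder as a stack of non-products is bounded.

We say that a cylinder $G$ *carries* $X$ if
$$X=G\cup(W\times I),$$
glued along $V(G)$, where $R_-(G)$ is an essential subsurface of the interior of $R_-(X)$ and $W$ is the closure of its complement. Then $X$ is a product if and only if $G$ is. A carrier of a carrier is a carrier. A level of $G$ extends horizontally to a level of $X$.

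Suppose vertical annuli or rectangles cut $X$ into pieces. By moving the non-product pieces to different heights, we can write $X$ as a stack of cylinders carried by slightly shrunken copies of those pieces. Hence:

> **(2.1)** If $X$ is prime, then exactly one piece is not a product. That piece is prime and carries $X$.

**Lemma 2.3.** *Let $A\subset X$ be a properly embedded incompressible annulus with $\partial A\subset R_+$. Then $\partial A$ bounds an annulus $A'\subset R_+$, and $A\cup A'$ bounds a submanifold $E$. The surface $(R_+\setminus A')\cup A$, pushed into $X$, is a level. The part of $X$ above this level is carried by $E$, which is a cylinder with bottom $A$ and top $A'$. The symmetric statement holds for $R_-$.*

*Proof.* The two curves of $\partial A$ are parallel in $R_+$ by Lemma 2.2(a). The region $E$ exists because $H_2(X)=0$. The stated surface is a level by Lemma 2.1. Cutting the part above it along the vertical annuli over $\partial A$ gives $E$ together with products. ∎

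## 3. Atoms

For a connected surface of genus $g$ with $b$ boundary components, put $\xi=3g+b$. An *atom* is a prime cylinder that has no carrier whose base has smaller $\xi$. By (2.1), every prime cylinder is carried by an atom.

**Lemma 3.1.** *Let $G$ be an atom.*

(a) *Every vertical rectangle in $G$ cuts off a product over a disc. Every vertical annulus is parallel to a component of $V(G)$.*

(b) *Suppose the base of $G$ is not an annulus. Then every incompressible annulus with boundary in $R_+$ is parallel into $R_+$, and likewise for $R_-$. This also holds in any product.*

*Proof.* (a) Cutting a surface along an arc or curve gives pieces of strictly smaller $\xi$, unless the arc cuts off a disc or the curve cuts off a collar. Apply (2.1).

(b) Apply Lemma 2.3. If $E$ were not a product, primality would force $E$ to carry $G$, contradicting minimality. In a product, $E$ is automatically a product. ∎

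**Proposition 3.2.** *Let $X$ be a cylinder carried by an atom $G$.*

(a) *$X$ is prime.*

(b) *$G$ can be isotoped off any given family of disjoint vertical annuli in $X$.*

(c) *Every atom carrying $X$ is isotopic to $G$.*

*Proof.* Write $X=G\cup(W\times I)$ and $\mathcal A=V(G)$. Let $N=G$ if the base of $G$ is not an annulus, and $N=W\times I$ if it is. Each annulus of $\mathcal A$ has $N$ on one side. We first show:

> **(∗)** Let $A_1\subset N$ be an incompressible annulus with one end a core of a component $A$ of $\mathcal A$, and the other end in $\mathcal A$, $R_-$ or $R_+$. Then $A_1$ is parallel to an annulus in $A\cup R_-$ or in $A\cup R_+$.

Suppose the other end lies on a different component of $\mathcal A$. By Lemma 2.2(a), the base of this component of $N$ is an annulus with both boundary curves on $\mathcal A$. If $N=G$, this is excluded by definition. If $N=W\times I$, it would make the base of $X$ a torus. So both ends lie in $A\cup R_-$ or both lie in $A\cup R_+$. Absorb $A$ into that end of $N$ and apply Lemma 3.1(b). This proves (∗).

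(a) Let $S$ be a level, isotoped to meet $\mathcal A$ minimally. By incompressibility and irreducibility, all the intersection circles are essential in both surfaces. Let $X_j$ be the pieces of $X$ cut along $\mathcal A$.

By Lemma 2.1, $S\cap X_j$ has a component $S_j$ that separates the ends of $X_j$, with $\chi(S_j)\le\chi(R_-(X_j))$. No component of $S\cap X_j$ is a disc, and
$$\sum_j\chi(S\cap X_j)=\chi(S)=\sum_j\chi(R_-(X_j)).$$
So each $S_j$ is a level of $X_j$, and all the other components are annuli.

The $S_j$ contain all of $\partial S$, so those other annuli have both ends on $\mathcal A$. By (∗) and minimality, none lies in $N$. Hence $S$ meets each annulus of $\mathcal A$ exactly once, and $S=\bigcup S_j$.

The two sides of $S$ are therefore carried by the two sides of the level $S\cap G$ of $G$. One of these is a product, so $S$ is not proper.

(b) Isotope the given family $\mathcal A'$ to meet $\mathcal A$ minimally. The usual innermost-disc and outermost-arc arguments exclude inessential circles and arcs, since $X$ is irreducible and $R_\pm$ are incompressible.

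A spanning arc of intersection would give a vertical rectangle of $\mathcal A'\cap G$, removable by Lemma 3.1(a). A core circle would give an annulus of $\mathcal A'\cap N$, removable by (∗). So $\mathcal A\cap\mathcal A'=\emptyset$. Any annuli of $\mathcal A'$ inside $G$ can be pushed out by Lemma 3.1(a).

(c) Let $G'$ be another such atom, and isotope $G$ off $V(G')$. Since $G$ is not a product, it cannot lie in the product outside $G'$. So $G\subset G'$. By Lemma 3.1(a) applied to $G'$, the complement of $G$ in $G'$ is a collar of $V(G')$. ∎

**Proposition 3.3.** *The diffeomorphisms of an atom $G$ induce a finite subgroup of $\operatorname{Mod}(R_-)$.*

*Proof.* We may assume $\chi(R_-)<0$. Let $D$ be the double of $G$ along $R=R_-\cup R_+$. It is a Haken manifold bounded by tori. These are incompressible, since $\pi_1D$ is nonabelian.

Isotope the JSJ tori of $D$ to meet $R$ minimally. Suppose one of them meets $R$. By Lemma 3.1(b) it is a union of vertical annuli. By Lemma 3.1(a) it then lies in a collar of $\partial D$, which is impossible. So $R\cup\partial D$ lies in a single JSJ piece $D_0$.

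Suppose $D_0$ is Seifert fibred. The surface $R$ is essential and its components have negative Euler characteristic, so it is isotopic to a horizontal surface. It then meets every boundary torus of $D_0$, so $D_0=D$ and $G$ is a product. This is a contradiction. By Thurston's hyperbolization theorem and Mostow rigidity (see [AFW]), $D_0$ is hyperbolic and $\operatorname{Out}(\pi_1D_0)$ is finite.

For each diffeomorphism $f$ of $G$, isotope its double so that it preserves $D_0$. Suppose $f$ and $f'$ give the same outer automorphism of $\pi_1D_0$. Then for every loop $c$ in $R_-$, the loops $f(c)$ and $f'(c)$ are homotopic in $D$. They are homotopic in $G$ by the folding retraction, and in $R_-$ by Lemma 2.2(a). By (S1), $f$ and $f'$ induce the same element of $\operatorname{Mod}(R_-)$. ∎

## 4. Markings and string links

### Marked cylinders

A *marked cylinder* over $F$ is a cylinder with diffeomorphisms $m_\pm:F\to R_\pm$. We consider these up to diffeomorphism and isotopy of the markings. They form a monoid $\mathcal H(F)$ under stacking.

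Its units are the products. We identify them with $\operatorname{Mod}(F)$, so that
$$\alpha\,(X,m_-,m_+)\,\beta=(X,\ m_-\alpha^{-1},\ m_+\beta).$$
Thus $\alpha X=X\beta$ means that some diffeomorphism of $X$ induces $\alpha$ on $R_-$ and $\beta$ on $R_+$. By Lemma 2.2(b), each of $\alpha,\beta$ then determines the other.

Let $Z\subset\operatorname{int}F$ be an essential subsurface, possibly disconnected. A marked cylinder is *supported in $Z$* if it is obtained from $F\times I$ by replacing the part over each component of $Z$ by a marked cylinder, leaving everything else unchanged.

Elements with disjoint supports commute. An element supported in $Z$ also commutes with every diffeomorphism that is the identity on $Z$. Moreover:

> **(4.1)** If $\phi\in\operatorname{Mod}(F)$, and both $X$ and $X\phi$ are supported in $Z$, then $\phi$ has a representative that is the identity outside $Z$.

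Indeed, for a loop $c$ outside $Z$, both $m_+(c)$ and $m_+(\phi c)$ are homotopic to $m_-(c)$. Apply Lemma 2.2(a) and (S1).

For a prime marked cylinder $X$ carried by an atom $G$, define
$$\operatorname{supp}X=m_-^{-1}(R_-(G)).$$
By Proposition 3.2(c), this is well defined up to isotopy. Clearly $\operatorname{supp}(\alpha X\beta)=\alpha(\operatorname{supp}X)$. By changing $m_+$, we find $\phi$ such that $X\phi$ is supported in $\operatorname{supp}X$. Conversely:

> **(4.2)** If a prime $X$ is supported in $Z$, then $\operatorname{supp}X$ can be isotoped into $Z$.

To see this, isotope $G$ off $\partial Z\times I$ by Proposition 3.2(b). It cannot then lie in the product part.

### String link exteriors

Let $\bar{\mathcal L}$ and $\bar B$ be the images of $\mathcal L$ and $B$ in $\mathcal H(F)$, obtained by taking exteriors.

Define a homomorphism $h:\mathcal L\to\mathbb Q^d$ as follows. For the disc with $n\ge2$, it is the signed number of crossings between distinct strands, divided by $n(n-1)$. For the annulus and torus, it is the class in $H_1(\Sigma)$ of the projection of the string link, divided by $n$. Otherwise it is zero. A braid traced out by a rigid rotation through $\theta\in\mathbb R^d$ full turns has $h=\theta$. In particular $h$ maps $C$ isomorphically onto $\mathbb Z^d$.

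**Lemma 4.1.** *$C$ is central in $\mathcal L$, and $\bar{\mathcal L}=\mathcal L/C$. Also $\bar B=B/C=\ker(\operatorname{Mod}(\Sigma,\mathbf x)\to\operatorname{Mod}(\Sigma))$.*

*Proof.* Two string links have the same marked exterior exactly when they differ by a diffeomorphism of $\Sigma\times I$ fixing $\Sigma\times\partial I$. By [W, Lemma 3.5], such a diffeomorphism is isotopic, relative to $\Sigma\times\partial I$, to one preserving the $I$-coordinate. That is, it comes from a loop in $\operatorname{Diff}(\Sigma)$.

The group $\pi_1\operatorname{Diff}(\Sigma)$ is generated by full rotations for the disc, annulus and torus, and is trivial otherwise [Gr]. Concentrating the loop near the top or near the bottom shows that it acts by $L\mapsto Lc=cL$, with $c\in C$. The last statement is the Birman exact sequence. ∎

Consequently $h$ descends to a homomorphism $\bar h:\bar{\mathcal L}\to\mathbb R^d/\mathbb Z^d$, and:

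> **(4.3)** A string link is determined by its image in $\bar{\mathcal L}$ together with its value of $h$.

Call a marked cylinder *admissible* if $V$ joins the $n$ puncture circles of $R_-$ to those of $R_+$. Attaching 2-handles along these $n$ annuli gives a manifold $\hat X$, with ends marked by $\Sigma$.

Let $\mathcal E$ be the monoid of admissible $X$ for which $\hat X$ is a product. Comparing the two markings of $\hat X$ gives a homomorphism $\mu:\mathcal E\to\operatorname{Mod}(\Sigma)$. Taking the cocores of the handles as strands shows that $\bar{\mathcal L}=\mu^{-1}(1)$.

For a connected essential $Z\subset\operatorname{int}F$, call the disc components of $\Sigma\setminus Z$ the *holes* of $Z$. Let $Y$ be the union of $Z$ and its holes, and let $\mathbf y$ be the set of centres of the holes. Then $Y$ is either a disc or an essential subsurface of $\Sigma$.

**Lemma 4.2.**

(a) *If $X_1,X_2$ are admissible and $X_1X_2\in\mathcal E$, then $X_1,X_2\in\mathcal E$. Every level of an element of $\bar{\mathcal L}$ can be marked so that both sides lie in $\bar{\mathcal L}$. This marking is unique up to $\bar B$.*

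(b) *If $X\in\mathcal E$ is supported in $Z$, then $X\phi\in\bar{\mathcal L}$ for some mapping class $\phi$ supported in $Z$. If $Z$ is connected, we can arrange that the part of $X\phi$ over $Z$ is the marked exterior of a pure string link in $Y\times I$ with endpoints $\mathbf y$.*

*Proof.* (a) The middle surface of $X_1X_2$ caps off to a copy of $\Sigma$ separating the ends of $\Sigma\times I$. Its projection to $\Sigma$ has degree one. It therefore induces a surjection on $\pi_1$, and hence an isomorphism, since surface groups are Hopfian. So the surface is isotopic to a horizontal one, by [W, §3], or by Alexander's theorem for the disc. The remaining statements follow using $\mu$, because $\operatorname{Mod}(\Sigma,\mathbf x)\to\operatorname{Mod}(\Sigma)$ is onto with kernel $\bar B$.

(b) $X$ is a product of commuting elements supported in the components of $Z$. By (a), we may assume that $Z$ is connected.

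The part of $\hat X$ over $Y$ is a product. If $Y$ is a disc, this follows from irreducibility. Otherwise it follows because this part is cut out of $\Sigma\times I$ by incompressible annuli joining the two ends [W, §3].

So this part is the cylinder of a diffeomorphism $\psi$ of $Y$ fixing $\partial Y$. Isotope $\psi$, relative to $\partial Y$, to be the identity on the holes, and take $\phi=\psi^{-1}$. ∎

In particular, a string link is a braid exactly when its exterior is a product, and is prime exactly when its exterior is prime. The *support* of a prime string link is the support of its exterior.

## 5. Choosing the primes equivariantly

**Proposition 5.1.** *Every prime in $\bar{\mathcal L}$ can be multiplied on the right by an element of $\bar B$ to give a prime $P$ that is supported in $\operatorname{supp}P$ and satisfies*
$$\alpha P=P\alpha',\quad \alpha,\alpha'\in\bar B\quad\Longrightarrow\quad\alpha=\alpha'.$$

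*Proof.* By Lemma 4.2(b), we may assume that $P$ is supported in $Z=\operatorname{supp}P$, and that its atom $G$ is the marked exterior $Q$ of a pure string link in $Y\times I$. Here $\mathbf y\neq\emptyset$, since $G$ is not a product.

Let $\Gamma=\{\alpha\in\bar B:\alpha P\in P\bar B\}$. The equation $\alpha P=P\alpha'$ defines a homomorphism $\alpha\mapsto\alpha'$ from $\Gamma$ to $\bar B$. Replacing $P$ by $P\gamma$ replaces $\alpha'$ by $\gamma^{-1}\alpha'\gamma$. We will make two such replacements, with $\gamma$ supported in $Z$.

**Step 1: reduction to a finite group.** By Proposition 3.2(c), a diffeomorphism inducing $(\alpha,\alpha')$ may be assumed to preserve $G$. So $\alpha$ and $\alpha'$ preserve $Z$. Their restrictions $\alpha_Z,\alpha'_Z\in\operatorname{Mod}(Z)$ are well defined by (S2), and
$$\alpha_Z\,Q=Q\,\alpha'_Z.\tag{5.1}$$
By (S2) applied to $Y\subset\Sigma$, or trivially if $Y$ is a disc, both restrictions lie in
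$$\bar B(Y,\mathbf y)=\ker\big(\operatorname{Mod}(Y,\mathbf y)\to\operatorname{Mod}(Y)\big).$$

By Proposition 3.3, the group $K=\{\alpha_Z:\alpha\in\Gamma\}$ is finite. By (5.1) and Lemma 2.2(b), the map $\alpha_Z\mapsto\alpha'_Z$ is a well-defined second embedding of $K$ in $\bar B(Y,\mathbf y)$.

If $\alpha_Z=1$, then $\alpha$ has a representative that is the identity on $Z$, so it commutes with $P$. Thus
$$\alpha_Z=1\quad\Longrightarrow\quad\alpha'=\alpha.\tag{5.2}$$
So we are done if $K=1$. This includes the case where $Z$ is an annulus, because then $Y$ is a disc with one hole. From now on assume $K\ne1$ and $\chi(Z)<0$.

**Step 2: arranging that $\alpha'_Z=\alpha_Z$.** By Nielsen realization [Ke], the two embeddings of $K$ lift to faithful actions $\rho,\rho'$ on $(Y,\mathbf y)$. These are actions by diffeomorphisms isotopic to the identity of $Y$.

If $\chi(Y)<0$, a periodic diffeomorphism isotopic to the identity is trivial. So $Y$ is a disc, an annulus or a torus. By uniformization, each action is conjugate to an action by rigid rotations, through a diffeomorphism isotopic to the identity.

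Up to a fixed sign, the rotation angle of an element is its value under the homomorphism $\bar h$ of $(Y,\mathbf y)$. By (5.1), $\bar h(\alpha_Z)=\bar h(\alpha'_Z)$. So the two actions have the same angles. Hence $\rho'=g\rho g^{-1}$ for a diffeomorphism $g$ of $Y$ isotopic to the identity.

Since $Q$ is pure, (5.1) also shows that $\rho$ and $\rho'$ permute $\mathbf y$ in the same way. Thus $g|_{\mathbf y}$ and the inclusion are two equivariant injections $\mathbf y\to(Y,\rho')$.

The action $\rho'$ is free except, when $Y$ is a disc, at a single fixed point. If $\mathbf y$ has a fixed point, both injections send it there. The remaining orbits can be moved into place one at a time: move one point of the orbit along a path that avoids the other orbits and the fixed point, and extend equivariantly.

After composing $g$ with the resulting $\rho'$-equivariant isotopy, we may assume that $g$ fixes $\mathbf y$ pointwise. Then $g$ is the class of a pure braid in $Y$. So it is the restriction of some $\gamma\in\bar B$ supported in $Z$. Replacing $P$ by $P\gamma$ gives $\alpha'_Z=\alpha_Z$ for all $\alpha\in\Gamma$.

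**Step 3: removing boundary twists.** Put $\tau(\alpha)=\alpha'\alpha^{-1}$. Both $P$ and $\alpha P\alpha^{-1}=P\tau(\alpha)$ are supported in $Z$. By (4.1), so is $\tau(\alpha)$. By Step 2, its restriction to $Z$ is trivial. Hence $\tau(\alpha)\in\mathcal T\cap\bar B$, where $\mathcal T\le\operatorname{Mod}(F)$ is generated by the Dehn twists about $\partial Z$.

The group $\mathcal T$ is free abelian on the isotopy classes of non-peripheral components of $\partial Z$. Write $\mathcal T=\mathcal T_1\oplus\mathcal T_2$, where $\mathcal T_1$ comes from the boundaries of the holes and $\mathcal T_2$ from $\partial Y$.

The group $\Gamma$ acts on $\mathcal T$ by conjugation, through $K$. It permutes the basis of $\mathcal T_1$ and acts trivially on $\mathcal T_2$. Since $\mathcal T_1\subset\bar B$, the group
$$\mathcal T\cap\bar B=\mathcal T_1\oplus(\mathcal T_2\cap\bar B)$$
is a permutation module for $K$. By Shapiro's lemma, $H^1(K;\mathcal T\cap\bar B)$ is a sum of groups $\operatorname{Hom}(K_i,\mathbb Z)$ with $K_i$ finite. So it vanishes.

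We have $\tau(\alpha_1\alpha_2)=\tau(\alpha_1)\cdot\alpha_1\tau(\alpha_2)\alpha_1^{-1}$. By (5.2), this cocycle descends to $K$, so it is a coboundary. That is, there is $t\in\mathcal T\cap\bar B$ with $\alpha'=t\alpha t^{-1}$ for all $\alpha\in\Gamma$. Replace $P$ by $Pt$. ∎

Choose one such $P$ in each double coset $\bar BP\bar B$ of primes. Let $\bar{\mathcal P}$ be the set of all their $\bar B$-conjugates. Each element of $\bar{\mathcal P}$ is supported in its own support, and in particular is pure. Moreover:

> **(5.3)** Every prime in $\bar{\mathcal L}$ is uniquely of the form $P\beta$, with $P\in\bar{\mathcal P}$ and $\beta\in\bar B$.

Existence is clear. For uniqueness, let $P$ be a chosen representative, and suppose $\alpha_1P\alpha_1^{-1}\beta_1=\alpha_2P\alpha_2^{-1}\beta_2$. By Proposition 5.1, $\alpha_2^{-1}\alpha_1$ commutes with $P$. So the two conjugates are equal, and then $\beta_1=\beta_2$ by Lemma 2.2(b).

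## 6. Proof of Theorem A

Define $M$ by the presentation in Theorem A, using the generating set $\bar{\mathcal P}$. Elements with disjoint supports commute, so there is a homomorphism
$$\pi:M\rtimes\bar B\to\bar{\mathcal L}.$$
It is onto by finiteness and (5.3). A *lift* of $L\in\bar{\mathcal L}$ means an element of $\pi^{-1}(L)$. We will show that lifts are unique, and then pass from $\bar{\mathcal L}$ to $\mathcal L$.

**Lemma 6.1.** *If $L_1,L_2\in\bar{\mathcal L}$ are supported in disjoint subsurfaces, then they have commuting lifts.*

*Proof.* Let $L\in\bar{\mathcal L}$ be supported in $Z$. Decompose the cylinders over the components of $Z$ into primes. This gives $L=X_1\cdots X_r\phi$, where $\phi$ is a mapping class and every factor is supported in $Z$. Each $X_i$ is prime by Proposition 3.2(a). Applying Lemma 4.2 from left to right, we may assume that every factor lies in $\bar{\mathcal L}$.

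Write $X_i=P_i\beta_i$ as in (5.3). By (4.2), $\operatorname{supp}P_i=\operatorname{supp}X_i$ can be isotoped into $Z$. So $P_i$ is supported in $Z$, and by (4.1) so is $\beta_i$. Thus $L$ has a lift that is a product of generators and braids, all supported in $Z$.

Take such lifts for $L_1$ and $L_2$. Generators from the two lifts commute by the relations of $M$, and braids from the two lifts commute in $\bar B$. A braid from one lift fixes each generator from the other under conjugation, so these commute as well. ∎

### The induction

Let $\ell(L)$ be the largest number of non-unit factors in a factorization of $L$. It is finite, and $\ell(L_1L_2)\ge\ell(L_1)+\ell(L_2)$. We prove uniqueness of lifts by induction on $\ell$. The case $\ell=0$ is clear, and the case $\ell=1$ is (5.3).

Let $\ell(L)\ge2$, and let $X$ be the underlying cylinder. By Lemma 4.2(a), a proper level $S$ gives a factorization $L=L_-L_+$ in $\bar{\mathcal L}$, unique up to a slide. By induction, each factor has a unique lift. Let $\Phi(S)$ be the product of these two lifts. It depends only on the isotopy class of $S$.

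Every lift of $L$ contains at least two generators, so it equals $\Phi(S)$ for some proper level $S$. It therefore suffices to show that $\Phi$ is constant.

### The exchange move

Let $S_0$ be a level. Let $E_1,E_2$ be unions of cylinders lying above $S_0$, and meeting $S_0$ exactly in their bottoms. Assume that these bottoms are essential subsurfaces with disjoint interiors, and that $E_1\cap E_2\subset S_0$. Assume also that each vertical boundary component of $E_i$ either lies in $V$ or is collapsed to a circle. Let $S_i$ be the level obtained from $S_0$ by replacing the bottom of $E_i$ by its top.

> **(6.1)** If $S_1$ and $S_2$ are proper, then $\Phi(S_1)=\Phi(S_2)$.

To prove this, use Lemma 4.2 to mark $S_0$ and the tops of $E_1,E_2$ so that
$$L=L_0L_1L_2L_3\quad\text{in }\bar{\mathcal L}.$$
Here $L_0$ is the part below $S_0$, and for $i=1,2$ the element $L_i$ is obtained by inserting $E_i$ into a product. So $L_1$ and $L_2$ are supported in disjoint subsurfaces.

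The level $S_1$ gives the factorization $(L_0L_1)(L_2L_3)$, and $S_2$ gives $(L_0L_2)(L_1L_3)$. Choose lifts $\tilde L_i$ such that $\tilde L_1$ and $\tilde L_2$ commute, using Lemma 6.1. Then
$$\Phi(S_1)=\tilde L_0\tilde L_1\tilde L_2\tilde L_3=\tilde L_0\tilde L_2\tilde L_1\tilde L_3=\Phi(S_2).$$

### Comparing two levels

Suppose $\Phi$ is not constant. Among transverse pairs $S,T$ of proper levels with disjoint boundaries and $\Phi(S)\neq\Phi(T)$, choose one with the fewest circles of intersection.

By incompressibility and irreducibility, every circle is essential in both surfaces. The circles cut $S$ and $T$ into *pieces*, none of which is a disc.

Let $U$ and $U'$ be the parts of $X$ below $S$ and below $T$. Let $S_\wedge$ be the frontier of $U\cap U'$, and $S_\vee$ the frontier of $U\cup U'$. Each of these surfaces separates $R_-$ from $R_+$ and meets each component of $V$ once. Every piece is used in exactly one of them, so
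$$\chi(S_\wedge)+\chi(S_\vee)=2\chi(F).$$
By Lemma 2.1, each of $S_\wedge$ and $S_\vee$ consists of a level together with zero or more tori. These tori are made of annular pieces.

Since $H_*(U,R_-)=H_*(U',R_-)=0$, Mayer–Vietoris gives
$$H_{i+1}(U\cup U',R_-)\cong H_i(U\cap U',R_-).$$
If $S_\wedge$ is connected, it is a level, so these groups all vanish. Then $U\cup U'$ is connected with $H_2=0$, so its boundary is connected and $S_\vee$ has no tori. The converse holds in the same way. So there are only two cases.

**Case 1: neither $S_\wedge$ nor $S_\vee$ contains a torus.** Put
$$S_0=S_\wedge,\qquad E_1=\overline{U\setminus U'},\qquad E_2=\overline{U'\setminus U}.$$
By excision, $H_*(E_1,E_1\cap S_0)\cong H_*(U,U\cap U')=0$. So the components of $E_1$ are cylinders, and the same holds for $E_2$. Now (6.1) gives $\Phi(S)=\Phi(T)$, a contradiction. This case includes $S\cap T=\emptyset$.

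**Case 2: both contain tori.** Then $T$ has an annular piece $A_-$ below $S$ and an annular piece $A_+$ above $S$, each with both ends on $S$. By Lemma 2.3, $\partial A_\pm$ bounds an annulus $A'_\pm\subset S$, and $A_\pm\cup A'_\pm$ bounds a cylinder $E_\pm$. Choose each $A_\pm$ so that $A'_\pm$ is minimal under inclusion.

We claim that $T$ misses the interior of $A'_\pm$. Otherwise $E_\pm$ contains a piece $T_0$ of $T$ whose boundary consists of cores of $\operatorname{int}A'_\pm$. There are at least two such curves, because the core generates $H_1(E_\pm)\cong\mathbb Z$. By Lemma 2.2(a) they are all parallel in $T$. Since $T$ is not closed, $T_0$ lies in the annulus between the outermost two. So $T_0$ is an annulus, which contradicts the choice of $A_\pm$.

Thus $A'_-$ and $A'_+$ are pieces of $S$. They are distinct, since otherwise $A_-\cup A_+$ would be a closed subsurface of $T$.

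Replacing $A'_-$ by $A_-$, or $A'_+$ by $A_+$, or both, turns $S$ into another level. After a small perturbation, this new level meets $T$ in fewer circles. Indeed, each annulus that it shares with $T$ contains at least two of the old circles, and is perturbed to at most one.

If $E_-$ or $E_+$ is a product, the corresponding single replacement is an isotopy of $S$. This contradicts the choice of $S,T$.

Otherwise, let $S'$ be the result of both replacements. The part below $S'$ has a factor carried by $E_+$, and the part above has a factor carried by $E_-$. So $S'$ is proper. Apply (6.1) with
$$S_0=(S\setminus A'_-)\cup A_-,\qquad E_1=E_-,\qquad E_2=E_+.$$
It gives $\Phi(S')=\Phi(S)\ne\Phi(T)$, again contradicting the choice of $S,T$.

Hence $\Phi$ is constant, and $\pi$ is an isomorphism.

### From $\bar{\mathcal L}$ to $\mathcal L$

In each $\bar B$-conjugacy class of $\bar{\mathcal P}$, choose one element and one of its preimages in $\mathcal L$. Let $\mathcal P$ be the set of all $B$-conjugates of these preimages.

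Since $h$ is invariant under conjugation, (4.3) shows that $\mathcal P\to\bar{\mathcal P}$ is a bijection. Since $h(PQ)=h(QP)$, it also shows that the defining relations of $M$ hold in $\mathcal L$.

We therefore get a homomorphism $M\rtimes B\to\mathcal L$. It is onto by Lemma 4.1. Suppose $w\beta=v\gamma$ in $\mathcal L$. Because $\pi$ is injective, $w=v$ in $M$ and $\beta^{-1}\gamma\in C$. Also $h(\beta)=h(\gamma)$, so $\beta=\gamma$. This proves Theorem A. ∎

## 7. Consequences

For two distinct generators that do not commute in $M$, deleting all other letters defines a homomorphism from $M$ onto the free monoid on those two. An element of $M$ is determined by these projections together with its letter counts [DR].

### Proof of Corollary B

By Theorem A, each prime is uniquely $P\beta$ with $P\in\mathcal P$ and $\beta\in B$. Slides therefore bring any prime factorization to the form $(P_1,\dots,P_{r-1},P_r\beta)$. The string link determines $\beta$ and the element $P_1\cdots P_r$ of $M$. This gives part 1.

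The monoid $M$ embeds in the right-angled Artin group $A_M$ with the same presentation, as a special case of [P1]. So $\mathcal L$ embeds in $A_M\rtimes B$, which gives part 2. Parts 3 and 4 are immediate from the semidirect product. ∎

### Proof of Theorem C

Call $P\in\mathcal P$ *peripheral* if its support is a peripheral annulus of $F$. Every support has a hole, by Lemma 4.2(b). So, up to $C$, the peripheral generators are the prime knots tied locally in one strand and, when $\Sigma=D^2$, those tied in a tube containing all the strands. They are central in $M$.

*Claim: no other generator is central in $M$.* For $(\Sigma,n)=(D^2,1)$ there is nothing to prove.

Suppose first that $n\ge2$ and $(\Sigma,n)\ne(D^2,2)$. Consider the curves that bound a disc containing exactly two points of $\mathbf x$. Each is the core of the support of a generator: tie a prime knot in the corresponding tube and apply Proposition 3.2(a).

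These curves fill $F$, since every non-peripheral essential curve essentially crosses some arc joining two marked points. So only a peripheral support can be made disjoint from each of them. This proves the claim in this case.

The remaining cases are $(D^2,2)$, and $n=1$ with $\Sigma\ne D^2$. Here a non-peripheral support is not an annulus, and it has a boundary curve parallel to the first puncture. No two such subsurfaces are disjoint. So it suffices to find two non-peripheral generators.

Take first the annulus with $n=1$. Here $B=C$, so we may choose the generators to have $h=0$. They then generate the submonoid $h^{-1}(0)$.

A strand with $h=0$ lifts to a pure string link with strands $s_j$, $j\in\mathbb Z$, in the universal cover. The linking numbers $(\operatorname{lk}(s_0,s_j))_{j\ge1}$ define a homomorphism $h^{-1}(0)\to\bigoplus_{j\ge1}\mathbb Z$ that vanishes on local knots. Its image has infinite rank: push a finger of the strand $j$ times around the annulus and clasp it to the strand.

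So there are infinitely many non-peripheral generators. The mapping class group of a pair of pants is finite, so their atoms have infinitely many diffeomorphism types.

For other $\Sigma\neq D^2$ with $n=1$, insert these examples over an essential annulus containing the marked point. For $(D^2,2)$, fill the hole of the annulus with a second, vertical strand. By Proposition 3.2, we obtain infinitely many non-peripheral generators in each case. This proves the claim.

Now let $w\beta$ be central in $\mathcal L$. For every $Q\in\mathcal P$ we have $w\,{}^\beta Q=Qw$. Counting letters gives ${}^\beta Q=Q$. Taking $Q$ to be a local knot shows that $\beta$ is pure. It also follows that $w$ is central in $M$. By the claim and the projections to free monoids, every letter of $w$ is peripheral.

Since $w\beta$ commutes with all braids, $w$ is $B$-invariant and $\beta$ is central in $B$. The pure central braids are exactly the elements of $C$ (see [PR]). The $B$-invariant products of peripheral generators are, up to $C$, the products of the elements listed in Theorem C. Conversely, all the listed elements are central. ∎

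### Proof of Corollary D

Write $L=w\beta$ and $L'=v\gamma$, where $\beta$ and $\gamma$ are pure braids. Then $\beta^m=\gamma^m$. The pure braid group is bi-orderable [KR], so it has unique roots. Hence $\beta=\gamma$.

We show that every finite $\beta$-orbit in $\mathcal P$ is a single point. Suppose a positive power of $\beta$ fixes $P$. By Propositions 3.2(c) and 3.3, some positive power $\beta^k$ is the identity on $\operatorname{supp}P$.

Let $t_c$ be the Dehn twist about a curve $c\subset\operatorname{supp}P$. Then $(t_c\beta t_c^{-1})^k=\beta^k$. By uniqueness of roots, $\beta$ commutes with $t_c$, so it preserves $c$. It preserves the orientation of $c$ too, since $c$ lies in a disc. By (S1), $\beta$ can be taken to be the identity on $\operatorname{supp}P$, so it fixes $P$.

Hence $\mathbb Z[\mathcal P]$ is a direct sum of trivial modules $\mathbb Z$ and free modules over the Laurent polynomial ring in $\beta$. The operator $1+\beta+\dots+\beta^{m-1}$ is injective on it.

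The equation $L^m=L'^m$ gives
$$w\,{}^\beta w\cdots{}^{\beta^{m-1}}w=v\,{}^\beta v\cdots{}^{\beta^{m-1}}v\quad\text{in }M.$$
So $w$ and $v$ have the same letter counts. In each projection to a free monoid, they are therefore prefixes of equal length of the same word. Hence $w=v$, and $L=L'$. ∎
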